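# An exact robust stability test for a system coupled to a heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a finite dimensional system coupled to a heat equation in any space dimension. The conductivity is an unknown measurable function of space and time lying between two given bounds, and the coupling varies arbitrarily in a polytope. We construct a hierarchy of linear matrix inequalities (LMIs) that is necessary and sufficient for uniform exponential stability and recovers the exact worst-case decay rate. The Lyapunov functional depends on finitely many moments of the temperature and finitely many *local* energies. Any rate above the optimal one is refuted by time-periodic coefficients. An example shows that the total energy, or any family of local energies fixed in advance, is insufficient, however many moments are used.

## 1. Introduction

A diffusive medium connected to a finite dimensional device is a basic model of distributed control. Its conductivity changes with position, time and temperature, and often only bounds on it are known. One would like a finite computation that certifies stability for all conductivities within these bounds and misses no stable system.

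For known constant coefficients, Baudouin, Seuret and Gouaisbaut [1] obtained sufficient LMIs by adding to the energy a quadratic form in Legendre moments of the state, following a method developed for delay systems [2]. They noted that a vertex test extends this to switched matrices and a switched, spatially constant diffusivity. They left open convergence, robustness with respect to all the data, vector valued states and general boundary conditions. Later work gave further sufficient conditions [3], instability conditions [4] and, for delay systems, an exact Legendre test [5].

Another approach optimizes quadratic functionals with polynomial weights and kernels [6, 7]. Uncertain coefficients have been treated through quadratic functionals [8] and integral quadratic constraints [9]. In fluid mechanics, polynomials in finitely many modes and in the energy of the remainder are used [10, 11]. These methods give sufficient conditions.

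On the converse side, stable switched linear ODEs have polynomial Lyapunov functions, with no bound on the degree [12]. In infinite dimensions, Hante and Sigalotti [13] obtained a common Lyapunov functional defined through all trajectories, and asked whether it can be made smooth. To our knowledge, no exact finite test was available when the principal part of a parabolic equation is uncertain.

We provide such a test. The difficulty is that an uncertain conductivity is neither a finite dimensional nor a lower order perturbation. It can oscillate at scales that no finite set of moments detects and still change the macroscopic dynamics. We control these oscillations through a local energy balance, and prove three results.

- The supremum of the rates certified by our LMIs equals the worst-case decay rate (Theorem 1). In particular, every uniformly exponentially stable system of the class has a Lyapunov functional that is smooth away from the origin and depends on finitely many observables.
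- Every larger rate is violated by time-periodic coefficients (Theorem 2).
- Moments combined with the total energy cannot give an exact test, even through an arbitrary nonlinear function (Theorem 3).

The compactness argument adapts the div–curl principle of Murat and Tartar [14], written as an energy–dissipation inequality in the manner of De Giorgi [15]. The smoothing step borrows from [16, 17]. Dividing a polynomial by a power of the norm is an idea used for homogeneous ODEs in [18].

*Notation.* We write $|\cdot|$ for the Euclidean norm, except for vectors indexed by the weights $\chi_j$ below, where it is the $\ell^1$ norm. Integrals with no domain are over the spatial domain, and $a_+=\max(a,0)$. An SOS matrix is a polynomial matrix of the form $F^\top F$.

*Outline.* Section 2 describes the system and Section 3 the tools. Section 4 contains the stability results and their proofs. Section 5 treats the example.

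## 2. Problem Description

### 2.1 A coupled system

The model case is the uncertain version of the system of [1]:

$$
\begin{cases}
\dot X=A(t)X+B(t)u(1,t),\\
\partial_tu=\gamma(t)\,\partial_x\big(\Gamma(x,t)\partial_xu\big),\qquad x\in(0,1),\\
u(0,t)=CX(t),\qquad \Gamma\partial_xu(1,t)=0.
\end{cases}\tag{1}
$$

Here $(A,B,\gamma)(t)$ lies in a polytope and $\alpha\le\Gamma\le\beta$.

We work in a more general setting. Let $\Omega\subset(0,1)^d$ be a Lipschitz open set with finitely many components. Let $H^1_D$ consist of the functions in $H^1(\Omega)$ whose trace vanishes on a given, possibly empty, part of $\partial\Omega$. Set $\mathcal H=\mathbb R^n\times L^2(\Omega)$ and $\mathcal H_1=\mathbb R^n\times H^1_D$. For $z=(X,u)$, write

$$\|z\|^2=|X|^2+\int u^2,\qquad \|z\|_1^2=\|z\|^2+\int|\nabla u|^2 .$$

The data are:

- numbers $\gamma_1,\dots,\gamma_r>0$;
- bilinear forms $b_1,\dots,b_r$ on $\mathcal H_1$ whose associated operators $\mathcal H_1\to\mathcal H_1'$ are compact;
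- measurable functions $\alpha\le\beta$ on $\Omega$, bounded above and below by positive constants.

An *uncertainty* is a pair of measurable functions $(\theta,\Gamma)$, where $\theta(t)$ lies in the unit simplex of $\mathbb R^r$ and $\Gamma(x,t)$ is a symmetric matrix with $\alpha(x)I\preceq\Gamma(x,t)\preceq\beta(x)I$. With $\gamma_\theta=\sum\theta_i\gamma_i$ and $b_\theta=\sum\theta_ib_i$, the system is

$$
\langle\dot z,\zeta\rangle=b_\theta(z,\zeta)-\gamma_\theta\int\Gamma\nabla u\cdot\nabla v
\qquad\text{for all }\zeta=(Y,v)\in\mathcal H_1. \tag{2}
$$

In the variable $\tilde u=u-CX$, system (1) has this form, with the finite rank forms

$$b_i\big((X,\tilde u),(Y,v)\big)=\Big(Y^\top-C\int v\Big)\big((A_i+B_iC)X+B_i\tilde u(1)\big).$$

**Remark 1.** The forms $b_i$ may contain reaction, convection, Robin terms and couplings through boundary traces. Vector valued states with independent conductivities are obtained by taking for $\Omega$ several disjoint copies of a domain. The choice $\alpha=\beta=1$ gives a spatially constant, switched diffusivity. A weak solution of a quasilinear equation whose conductivity respects the bounds is also a solution of (2).

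### 2.2 Existence and regularity of the solutions

By compactness, for every $\eta>0$ there is $C_\eta$ such that

$$|b_i(z,\zeta)|\le(\eta\|z\|_1+C_\eta\|z\|)\,\|\zeta\|_1. \tag{3}$$

Lions' theorem [19] therefore applies. For each uncertainty and each $z(0)\in\mathcal H$, system (2) has a unique solution in $L^2(0,T;\mathcal H_1)\cap H^1(0,T;\mathcal H_1')$, for all $T$. It satisfies

$$\tfrac{d}{dt}\|z\|^2+c\|z\|_1^2\le C\|z\|^2, \tag{4}$$

with $c,C>0$ independent of the uncertainty. Every function in this space is continuous with values in $\mathcal H$, and satisfies $\frac d{dt}\int\chi u^2=2\langle\dot z,(0,\chi u)\rangle$ for Lipschitz $\chi$.

### 2.3 Stability

**Definition 1.** The *worst-case decay rate* $\delta^*$ is the supremum of the $\delta\in\mathbb R$ for which there is $K$ such that

$$\|z(t)\|\le Ke^{-\delta t}\|z(0)\|$$

for all uncertainties, all solutions and all $t\ge0$. The system is *uniformly exponentially stable* if $\delta^*>0$.

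## 3. Main tools

### 3.1 Local dissipation inequality

For $g,J\in\mathbb R^d$, define

$$D(g,J)=\frac{|J|^2+\alpha\beta|g|^2}{\alpha+\beta}.$$

**Property 1.** We have $D(g,J)\le J\cdot g$ if and only if $J=\Gamma g$ for a symmetric $\Gamma$ with $\alpha I\preceq\Gamma\preceq\beta I$. The matrix $\Gamma$ can be chosen measurably.

*Proof.* With $k=J-\frac{\alpha+\beta}2g$, the inequality reads $|k|\le\frac{\beta-\alpha}2|g|$. This holds if $J=\Gamma g$. Conversely, if $k\neq0$, take $\Gamma=\frac{\alpha+\beta}2I+\frac{|k|}{|g|}O$, where $O$ is the Householder reflection, or the identity, sending $g/|g|$ to $k/|k|$. If $k=0$, take $\Gamma=\frac{\alpha+\beta}2I$. ∎

We now regard the flux $J$ as an independent variable. Let $\mathcal W=\mathcal H_1\times L^2(\Omega)^d$, with elements $w=(z,J)$ and norm $\|w\|_{\mathcal W}^2=\|z\|_1^2+\int|J|^2$. Define

$$
\begin{aligned}
\ell_i(w;\zeta)&=b_i(z,\zeta)-\gamma_i\int J\cdot\nabla v,\\
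Q_i^\chi(w)&=2b_i\big(z,(0,\chi u)\big)-2\gamma_i\int uJ\cdot\nabla\chi-2\gamma_i\int\chi D(\nabla u,J).
\end{aligned}
$$

**Lemma 1.** Let $w\in L^2(0,T;\mathcal W)$, and let $\theta$ be measurable with values in the simplex. Then $z$ solves (2), with $J=\Gamma\nabla u$ for some admissible $\Gamma$, if and only if

$$\tfrac d{dt}\langle z,\zeta\rangle=\sum_i\theta_i\,\ell_i(w;\zeta),\qquad
\tfrac d{dt}\int\chi u^2\le\sum_i\theta_i\,Q_i^\chi(w) \tag{5}$$

in the sense of distributions, for all $\zeta\in\mathcal H_1$ and all nonnegative $\chi\in C^\infty([0,1]^d)$.

*Proof.* The first relation gives $\dot z\in L^2(0,T;\mathcal H_1')$, and then

$$\tfrac d{dt}\int\chi u^2-\sum_i\theta_iQ_i^\chi(w)=2\gamma_\theta\int\chi\,\big(D(\nabla u,J)-J\cdot\nabla u\big).$$

So the second relation is equivalent to $D(\nabla u,J)\le J\cdot\nabla u$ almost everywhere. Property 1 concludes. ∎

### 3.2 Weighted Bessel inequality

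Fix $m\ge1$ and put $\kappa=(m+1)^d$. Let $\mathsf B_j$, for $j\in\{0,\dots,m\}^d$, be the tensor Bernstein polynomials of degree $m$. The weights

$$\chi_j=\Big(1-\frac1m\Big)\mathsf B_j+\frac1{m\kappa}$$

are strictly positive and sum to one. By the convergence of Bernstein approximations and of their derivatives, every smooth $\chi$ satisfies

$$\sum_j\chi(j/m)\,\chi_j\longrightarrow\chi\quad\text{in }C^1([0,1]^d)\text{ as }m\to\infty. \tag{6}$$

Let $(\varphi_k)$ be linearly independent with dense span in $H^1_D$. Set

$$U=\Big(\int u\varphi_k\Big)_{k\le N},\qquad G_j=\Big(\int\frac{\varphi_k\varphi_l}{\chi_j}\Big)_{k,l\le N}.$$

Minimizing over $\varphi\in\operatorname{span}(\varphi_1,\dots,\varphi_N)$ gives the Bessel inequality

$$R_j(u):=\int\chi_ju^2-U^\top G_j^{-1}U=\min_\varphi\int\chi_j\Big(u-\frac{\varphi}{\chi_j}\Big)^2\ge0 .$$

The seminorms $R_j^{1/2}$ are bounded by the $L^2$ norm and tend to zero pointwise as $N\to\infty$. They therefore tend to zero uniformly on the unit ball of $H^1_D$, which is precompact in $L^2$. We fix $N=N(m)\ge m$ such that

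$$\sum_jR_j(u)\le m^{-2}\|z\|_1^2\qquad\text{for all }z\in\mathcal H_1. \tag{7}$$

Let $\nu=n+N$. The components of $(X,U)\in\mathbb R^\nu$ have the form $\langle z,\zeta_k\rangle$ with $\zeta_k\in\mathcal H_1$. Denote by $\Xi:\mathcal W\to\mathbb R^\nu$ the surjection $w\mapsto(X,U)$, and by $\Xi^\dagger$ its right inverse with range $(\ker\Xi)^\perp$.

### 3.3 Lyapunov functional

The reduced state is $y=(\xi,e)$, with $\xi=(X,U)$, in the cone $\mathcal C=\mathbb R^\nu\times[0,\infty)^\kappa$. Set

$$E_j(y)=e_j+U^\top G_j^{-1}U,\qquad S(y)=|X|^2+\sum_jE_j(y),\qquad \lambda\circ y=(\lambda\xi,\lambda^2e).$$

A state $z$ has the reduced state $y(z)=(X,U,(R_j(u))_j)$, and $S(y(z))=\|z\|^2$.

For a polynomial $h$, we consider

$$V_h(y)=S(y)\,h\big(S(y)^{-1/2}\circ y\big),\qquad \mathcal V(z)=V_h(y(z)).$$

The functional $\mathcal V$ is $C^\infty$ on $\mathcal H\setminus\{0\}$. On the compact set $\mathcal K=\{y\in\mathcal C:S(y)=1\}$,

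$$\nabla V_h=\nabla h+\big(h-\tfrac12\xi\cdot\nabla_\xi h-e\cdot\nabla_eh\big)\nabla S. \tag{8}$$

The right side is a polynomial depending linearly on $h$. In the LMIs, $\nabla V_h$ stands for this polynomial.

Let $L_iw=(\ell_i(w;\zeta_k))_{k\le\nu}$, and let $L_i^Uw$ denote its last $N$ components. Define

$$
\begin{aligned}
\Psi_{ij}(w)&=Q_i^{\chi_j}(w)-2U^\top G_j^{-1}L_i^Uw+mR_j(u),\\
f_i(y,w)&=\Big(L_iw,\ \big(-me_j+\Psi_{ij}(w)\big)_j\Big).
\end{aligned}
$$

By Lemma 1, along any solution with $y=y(z)$ and $J=\Gamma\nabla u$,

$$\dot\xi=\sum_i\theta_iL_iw,\qquad \dot e_j\le\sum_i\theta_i\big(-me_j+\Psi_{ij}(w)\big). \tag{9}$$

The terms $-me_j$ and $mR_j(u)$ cancel along true solutions. Their role is to force $e$ to be small when it is treated as an independent variable.

### 3.4 Truncation of the derivative

Put $\mathcal D_j(w)=\|z\|^2+\int\chi_jD(\nabla u,J)$, which is the square of an equivalent Hilbert norm on $\mathcal W$. Then

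$$\Psi_{ij}=-2\gamma_i\mathcal D_j+K_{ij},$$

where $K_{ij}$ is a compact quadratic form. This follows from the compactness of $b_i$ and of the embedding $H^1_D\subset L^2$.

Choose increasing finite dimensional subspaces $\mathcal W_M$ with dense union in $\mathcal W$, all containing the Riesz representers of the components of $\Xi$ and of the $L_i$. Let $P_M$ be the orthogonal projector onto $\mathcal W_M$. By compactness, there are numbers $\varepsilon_M\to0$ with

$$|K_{ij}(w)-K_{ij}(P_Mw)|\le2\gamma_i\varepsilon_M\mathcal D_j(w).$$

We only use orders $M$ with $\varepsilon_M<1$. On $\mathcal W_M$, define the quadratic forms

$$\mathcal D_j^M(\omega)=\min_{P_Mw=\omega}\mathcal D_j(w),\qquad \Psi_{ij}^M=-2\gamma_i(1-\varepsilon_M)\mathcal D_j^M+K_{ij}.$$

Then

$$\Psi_{ij}(w)\le\Psi^M_{ij}(P_Mw),\qquad \Xi w=\Xi P_Mw,\qquad L_iw=L_iP_Mw. \tag{10}$$

Let $f_i^M$ be $f_i$ with $\Psi_{ij}^M$ in place of $\Psi_{ij}$. Fix coordinates on $\mathcal W_M\cap\ker\Xi$. For $v$ in this space, define the symmetric matrix $\Theta_i(y)$ by

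$$\nabla V_h(y)\cdot f_i^M(y,\Xi^\dagger\xi+v)+2\delta h(y)=\begin{bmatrix}1\\v\end{bmatrix}^\top\Theta_i(y)\begin{bmatrix}1\\v\end{bmatrix}. \tag{11}$$

This matrix is polynomial in $y$ and linear in $h$.

**Remark 2.** For (1) with constant $\alpha,\beta$, Poincaré's inequality allows us to identify $w$ with $(X,\partial_x\tilde u,J)$ and to replace $\|z\|^2$ by $|X|^2$ in $\mathcal D_j$. Take polynomial $\varphi_k$, and let $P_M$ be the Legendre projection of $\partial_x\tilde u$ and $J$. Then $\mathcal D_j^M$ is given by the inverse Gram matrix of the Legendre polynomials for the weight $1/\chi_j$. All matrices in (11) are thus obtained from integrals of rational functions.

## 4. Stability Analysis

### 4.1 Exponential stability results

For $\delta\in\mathbb R$, let $\mathrm{LMI}_\delta(m,M,k)$ be the following problem. Find a polynomial $h$ of degree at most $2k$ such that each of

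$$h-1,\qquad \partial_{e_j}V_h\quad(\text{all }j),\qquad -\Theta_i\quad(\text{all }i)$$

can be written as

$$\Sigma+\sum_le_l\Sigma_l+(1-S)\Lambda. \tag{12}$$

Here $\Sigma$ and the $\Sigma_l$ are SOS matrices, $\Lambda$ is a symmetric polynomial matrix, and all have degree at most $2k$. This is a finite system of LMIs in the coefficients of $h$ and $\Lambda$ and in the Gram matrices of $\Sigma$ and $\Sigma_l$.

**Theorem 1.** Consider system (2), and let $\delta\in\mathbb R$.

(i) If $\mathrm{LMI}_\delta(m,M,k)$ is feasible, then $\|z\|^2\le\mathcal V(z)\le K\|z\|^2$ for some $K$, and $\mathcal V(z(t))\le e^{-2\delta t}\mathcal V(z(0))$ along all solutions, for all uncertainties. Hence $\delta\le\delta^*$.

(ii) If $\delta<\delta^*$, then $\mathrm{LMI}_\delta(m,M,k)$ is feasible for all sufficiently large $m$, $M$ and $k$, chosen in this order.

Consequently,

$$\delta^*=\sup\{\delta:\ \mathrm{LMI}_\delta(m,M,k)\text{ is feasible for some }m,M,k\},$$

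and (2) is uniformly exponentially stable if and only if one of these problems is feasible with $\delta>0$.

**Theorem 2.** If $\delta>\delta^*$, there are an integer $T\ge1$, a $T$-periodic uncertainty and a nonzero complex valued solution such that $z(T)=\mu z(0)$ with $|\mu|>e^{-\delta T}$.

Thus every rate other than $\delta^*$ is either proved by an LMI or refuted by a Floquet multiplier.

### 4.2 Proof of Theorem 1

**Sufficiency.** By (12), on $\mathcal K$ we have $h\ge1$, $\partial_{e_j}V_h\ge0$ and $\Theta_i\preceq0$. The first inequality and the compactness of $\mathcal K$ give the bounds on $\mathcal V$.

We have $V_h(\lambda\circ y)=\lambda^2V_h(y)$ and $f_i^M(\lambda\circ y,\lambda\omega)=\lambda\circ f_i^M(y,\omega)$. So for all $y\in\mathcal C\setminus\{0\}$ and all $\omega\in\mathcal W_M$ with $\Xi\omega=\xi$,

$$\partial_{e_j}V_h(y)\ge0,\qquad \nabla V_h(y)\cdot f_i^M(y,\omega)\le-2\delta V_h(y).$$

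By (9) and (10), $\frac d{dt}\mathcal V(z)\le-2\delta\mathcal V(z)$ as long as $z\ne0$. A solution that reaches zero stays there. This proves (i).

**Necessity.** Fix $\delta<\delta^*$.

*Step 1: a relaxed model.* Let $\mathcal C^\circ=\mathbb R^\nu\times(0,\infty)^\kappa$ and $\tau>0$. A *path* is a continuous map $y:[0,T]\to\mathcal C^\circ$ with the following property. The interval splits into finitely many closed pieces. On each piece $y$ is $C^1$, and there are an index $i$ and continuous functions $w(t)\in\mathcal W$ and $\pi(t)\in[0,\infty)^\kappa$ such that $\Xi w=\xi$ and

$$
\dot y=f_i(y,w)-(0,\pi)+\Delta,\qquad
\sqrt S\,|\Delta_\xi|+|\Delta_e|<\tau\big(S+\|w\|_{\mathcal W}^2+|\pi|\big). \tag{13}
$$

Paths can be concatenated and dilated. No constitutive law is imposed on $w=(z,J)$, and $e$ need not equal $R(u)$.

Along a path,

$$
\begin{aligned}
\tfrac d{dt}|X|^2&=2b_i\big(z,(X,0)\big)+\varrho_X,\\
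\dot E_j&=-me_j+Q_i^{\chi_j}(w)+mR_j(u)-\pi_j+\varrho_j,
\end{aligned}\tag{14}
$$

where $\varrho_X=2X^\top\Delta_X$ and $\varrho_j=\Delta_{e_j}+2U^\top G_j^{-1}\Delta_U$. Since $|\xi|\le C_m\sqrt S$, we can fix $\tau=\tau(m)$ so small that

$$\sqrt S\,|\Delta_\xi|+|\varrho_X|+\sum_j|\varrho_j|\le\frac1m\big(S+\|w\|_{\mathcal W}^2+|\pi|\big). \tag{15}$$

The identity $S=\|z\|^2+|e|-\sum_jR_j(u)$ and (7) give

$$\|z\|^2-m^{-2}\|w\|_{\mathcal W}^2\le S\le\|z\|^2+|e|. \tag{16}$$

We now sum (14). Since $\sum_j\chi_j=1$, the terms involving $b_i$ and $Q_i^{\chi_j}$ add up to $2b_i(z,z)-2\gamma_i\int D(\nabla u,J)$. By (3), this is at most $-2c\|w\|^2_{\mathcal W}+C\|z\|^2$ for suitable $c,C>0$. Using (7), (15) and (16), and enlarging $C$, we obtain for large $m$

$$\dot S+m|e|+\tfrac12|\pi|+c\|w\|_{\mathcal W}^2\le CS. \tag{17}$$

The constants $c$ and $C$ do not depend on $m$.

*Step 2: the relaxed model inherits the decay rate.* We prove that for every large $m$ there is $K$ such that all paths satisfy

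$$S(y(t))\le Ke^{-2\delta t}S(y(0)). \tag{18}$$

Choose $\delta'\in(\delta,\delta^*)$, and let $K'$ be the corresponding constant in Definition 1. Fix $T\ge1$. Consider paths $y^m$ on $[0,T]$ with $S(y^m(0))=1$, along any sequence $m\to\infty$. Write $S^m=S(y^m)$. We extract subsequences freely.

By (17), $S^m(t)\le e^{Ct}$. Integrating (17), and also (17) divided by $\sqrt{S^m}$, gives

$$\int_0^T\Big(m|e^m|+\big(|\pi^m|+\|w^m\|_{\mathcal W}^2\big)\big(1+(S^m)^{-1/2}\big)\Big)dt\le C_T .$$

With (15), it follows that $|e^m|$, $|\Delta_\xi^m|$ and $\sum_j|\varrho_j^m|$ tend to zero in $L^1(0,T)$.

For fixed $k$, the function $\langle z^m,\zeta_k\rangle$ is a component of $\xi^m$ once $m$ is large. It is therefore bounded in $W^{1,1}(0,T)$, hence precompact in $L^2(0,T)$. Moreover $z^m$ is bounded in $L^2(0,T;\mathcal H_1)$, the embedding $\mathcal H_1\subset\mathcal H$ is compact, and the $\zeta_k$ have dense span. Hence

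$$z^m\to z\ \text{ strongly in }L^2(0,T;\mathcal H)\ \text{ and weakly in }L^2(0,T;\mathcal H_1).$$

Let $\theta^m(t)$ be the vertex of the simplex that is active at time $t$, and let $\gamma^m=\gamma_{\theta^m}$. We may assume that $\theta^m\to\theta$ weakly-$*$ and that $\gamma^mJ^m\rightharpoonup\gamma_\theta J$ in $L^2$. The last limit defines $J$. The strong convergence of $z^m$ and (3) give

$$\theta_i^mz^m\rightharpoonup\theta_iz\ \text{ in }L^2(0,T;\mathcal H_1),\qquad b_i(z^m-z,\cdot)\to0\ \text{ in }L^2(0,T;\mathcal H_1'). \tag{19}$$

We can now pass to the limit in the equation for $\xi^m$. This gives the first relation in (5) for every $\zeta_k$, hence for every $\zeta\in\mathcal H_1$.

For the second relation, take a smooth $\chi\ge0$. Put $a_j=\chi(j/m)$ and $\chi^m=\sum_ja_j\chi_j$. By (6) and (7),

$$E^m:=\sum_ja_jE_j(y^m)=\int\chi^m(u^m)^2+\sum_ja_j\big(e^m_j-R_j(u^m)\big)\longrightarrow\int\chi u^2$$

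in $L^1(0,T)$. By (14) and (7),

$$\dot E^m\le\sum_i\theta_i^mQ_i^{\chi^m}(w^m)+\|\chi\|_\infty\Big(\frac1m\|w^m\|^2_{\mathcal W}+\sum_j|\varrho_j^m|\Big).$$

The last term tends to zero in $L^1(0,T)$. Multiply by a nonnegative test function of $t$ and integrate. By (6), we may replace $\chi^m$ by $\chi$ in the limit. The three terms of $Q_i^\chi$ are handled as follows.

- The term containing $b_i$ converges by (19).
- The term $\int u^m\gamma^mJ^m\cdot\nabla\chi$ converges, as the product of a strongly and a weakly convergent sequence.
- The dissipation is lower semicontinuous. Indeed, $\gamma D(g,J)=D(\gamma g,\gamma J)/\gamma$ is a convex function of $(\gamma g,\gamma J,\gamma)$, and by (19) the triple $(\gamma^m\nabla u^m,\gamma^mJ^m,\gamma^m)$ converges weakly to $(\gamma_\theta\nabla u,\gamma_\theta J,\gamma_\theta)$.

The dissipation enters with a minus sign, so the second relation in (5) holds. By Lemma 1, $z$ solves (2) for an admissible uncertainty.

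From (16), $\|z(t)\|^2\le e^{Ct}$ almost everywhere. By continuity, $\|z(0)\|\le1$. Finally, (17) gives $S^m(T)\le e^C\int_{T-1}^TS^m\,dt$, so by (16)

$$\limsup_mS^m(T)\le e^C\int_{T-1}^T\|z\|^2dt\le e^{C+2|\delta'|}K'^2e^{-2\delta'T}.$$

Choose $T$ so that the right side is strictly less than $e^{-2\delta T}$. The sequence of paths was arbitrary. Hence, for every large $m$, all paths on $[0,T]$ satisfy $S(y(T))\le e^{-2\delta T}S(y(0))$. Iterating, and using (17) on the last incomplete interval, proves (18).

From now on $m$ is fixed, and constants may depend on it.

*Step 3: a smooth Lyapunov function.* For $y\in\mathcal C^\circ$, let $W(y)$ be the supremum of $e^{2\delta t}S(y(t))$ over all $t\ge0$ and all paths starting at $y$. Then:

- $S\le W\le KS$, by (18);
- $W(\lambda\circ y)=\lambda^2W(y)$;
- $e^{2\delta t}W(y(t))$ is nonincreasing along paths, by concatenation.

The inequality in (13) is strict. So a sufficiently small translate $y(\cdot)+\eta$ of a path is again a path, with input $w+\Xi^\dagger\eta_\xi$. It follows that $W$ is lower semicontinuous, hence measurable.

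Let $\rho$ be a smooth probability density with compact support in $\{\eta\in\mathcal C^\circ:|\eta|<a\}$, where $a\in(0,1)$ is chosen below. Define

$$\Phi_\eta(y)=y+\sqrt{S(y)}\circ\eta,\qquad V(y)=\int W(\Phi_\eta(y))\,\rho(\eta)\,d\eta .$$

The components $\eta_{e_j}$ are bounded below by a positive number on the support of $\rho$. So $V$ is defined and positive on an open neighbourhood of $\mathcal C\setminus\{0\}$. The substitution $y'=\Phi_\eta(y)$ moves all dependence on $y$ into a smooth kernel, so $V$ is smooth. It satisfies $V(\lambda\circ y)=\lambda^2V(y)$.

Fix $y\in\mathcal K$, an index $i$, an input $w$ with $\Xi w=\xi$, and $\pi\ge0$. Put $Z=1+\|w\|^2_{\mathcal W}+|\pi|$. For any vector $p_0$ with $|p_0|\le aZ$, let

$$p=f_i(y,w)-(0,\pi)+p_0,\qquad\text{so that }|p|\le CZ .$$

Consider the curve $y_\eta(t)=\Phi_\eta(y+tp)$, with input $w_\eta(t)=w+\Xi^\dagger(\xi_\eta(t)-\xi)$. At $t=0$,

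$$y_\eta=y+\eta,\qquad \dot y_\eta=p+O(aZ),\qquad f_i(y_\eta,w_\eta)=f_i(y,w)+O(aZ),$$

with constants independent of $y,i,w,\pi,p_0$ and $\eta$. So the defect $\Delta$ in (13) is $O(aZ)$ at $t=0$. For small $a$, the permitted bound in (13) is at least $\tau Z/2$.

We fix $a$ small enough that (13) holds strictly at $t=0$ for all these choices. For given $y,i,w,\pi,p_0$, the curves $y_\eta$ are then paths on a short interval, common to all $\eta$ in the support of $\rho$. Integrating in $\eta$ gives $e^{2\delta t}V(y+tp)\le V(y)$ for small $t\geq 0$. Hence

$$\nabla V(y)\cdot p+2\delta V(y)\le0 .$$

Euler's identity $\xi\cdot\nabla_\xi V+2e\cdot\nabla_eV=2V$ shows that $|\nabla V|$ is bounded below on $\mathcal K$. Taking $p_0=aZ\,\nabla V/|\nabla V|$, we find $\varepsilon>0$ such that

$$\nabla V\cdot f_i(y,w)-\pi\cdot\nabla_eV+2\delta V\le-\varepsilon\big(1+\|w\|^2_{\mathcal W}+|\pi|\big).$$

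Letting $\pi_j\to\infty$, and then taking $\pi=0$, gives on $\mathcal K$

$$\partial_{e_j}V\ge\varepsilon,\qquad \nabla V\cdot f_i(y,w)+2\delta V\le-\varepsilon\big(1+\|w\|_{\mathcal W}^2\big)\quad\text{whenever }\Xi w=\xi. \tag{20}$$

*Step 4: polynomial approximation and truncation.* Approximate $V$ by a polynomial $h$ in the $C^1$ norm near $\mathcal K$. By (8) and Euler's identity, $V_h$ and $\nabla V_h$ are then uniformly close to $V$ and $\nabla V$ on $\mathcal K$. Since $|f_i(y,w)|\le C(1+\|w\|^2_{\mathcal W})$, the inequalities (20) hold for $V_h$ with a smaller $\varepsilon$. Rescale $h$ so that $h>1$ on $\mathcal K$.

For $y\in\mathcal K$ and $(s,w)\in\mathbb R\times\mathcal W$ with $\Xi w=s\xi$, define

$$q_{i,y}(s,w)=s\,\nabla_\xi V_h\cdot L_iw+\sum_j\partial_{e_j}V_h\,\Psi_{ij}(w)+s^2\big(2\delta h-m\,e\cdot\nabla_eV_h\big).$$

By (20), $q_{i,y}(s,w)\le-\varepsilon(s^2+\|w\|^2_{\mathcal W})$. This follows by scaling for $s\neq0$ and by continuity for $s=0$.

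Let $q^M_{i,y}$ be the same form with $\Psi^M_{ij}$ in place of $\Psi_{ij}$, restricted to $w\in\mathcal W_M$. Its matrix in the coordinates $w=s\Xi^\dagger\xi+v$ is $\Theta_i(y)$. We claim that for all large $M$ it is negative definite for every $i$ and every $y\in\mathcal K$.

Suppose not. Then, along a sequence $M\to\infty$ and for a fixed $i$, there are $y_M\to y$, $s_M\to s$ and $w_M\rightharpoonup w$ with

$$s_M^2+\|w_M\|^2_{\mathcal W}=1,\qquad q^M_{i,y_M}(s_M,w_M)\ge0 .$$

Let $w_M^j$ attain the minimum defining $\mathcal D^M_j(w_M)$. These vectors are bounded, and $w_M^j-w_M\perp\mathcal W_M$. So $w^j_M\rightharpoonup w$, and

$$\liminf_M\mathcal D_j^M(w_M)\ge\mathcal D_j(w),\qquad \mathcal D_j^M(w_M)\ge c\|w_M\|^2_{\mathcal W}.$$

All the other terms of $q^M$ converge, because the $K_{ij}$ are compact. Since $\partial_{e_j}V_h\geq\varepsilon$, we obtain $q_{i,y}(s,w)\ge0$, and so $(s,w)=0$. But then those other terms tend to zero while $\|w_M\|_{\mathcal W}\to1$. This forces $\limsup q^M_{i,y_M}(s_M,w_M)<0$, a contradiction.

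*Step 5: the certificates.* We use the matrix Positivstellensatz of Scherer and Hol [20]. Suppose that the quadratic module generated by polynomials $g_l$ contains $R-\sum_py_p^2$ for some $R$. Then every symmetric polynomial matrix that is positive definite on $\{g_l\ge0\text{ for all }l\}$ has the form $\Sigma+\sum_lg_l\Sigma_l$, with SOS matrices $\Sigma,\Sigma_l$.

Take the generators $e_j$ and $\pm(1-S)$. The module contains $1-S(\xi,0)$, where $S(\xi,0)$ is a positive definite form in $\xi$. It also contains $1\pm e_j$, and hence

$$1-e_j^2=\tfrac12\big[(1-e_j)^2(1+e_j)+(1+e_j)^2(1-e_j)\big].$$

So the hypothesis holds. By Step 4, $h-1$, $\partial_{e_j}V_h$ and $-\Theta_i$ are positive definite on $\mathcal K$. They therefore have representations (12) for all large $k$. ∎

**Remark 3.** Inequalities (20) persist under small perturbations of the $b_i$ in operator norm. So if the matrix $C$ in (1) is constant but ranges over a compact set, and $\delta<\delta^*$ for each of its values, finitely many instances of the LMIs certify this, one for each element of a finite cover. A time-varying $C$ in a Robin coupling is covered directly by (2).

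### 4.3 Proof of Theorem 2

Let $\mathcal U$ be the set of evolution operators of (2) from time $0$ to time $1$. Products of $T$ elements of $\mathcal U$ are exactly the evolution operators over $[0,T]$. By (4), the joint spectral radius of $\mathcal U$ is therefore $e^{-\delta^*}$.

Take solutions $z_k$, for arbitrary uncertainties, with $z_k(0)\rightharpoonup0$. By (4) and the Aubin–Lions lemma, a subsequence converges in $L^2(0,1;\mathcal H)$ to some $z\in L^2(0,1;\mathcal H_1)\cap H^1(0,1;\mathcal H_1')$ with $z(0)=0$.

The inequality $\|z(t)\|^2\le e^{C(t-s)}\|z(s)\|^2$ passes to the limit for almost all $s<t$, hence for all $s<t$ by continuity. Thus $z=0$, and

$$\|z_k(1)\|^2\le e^C\int_0^1\|z_k\|^2dt\to0 .$$

Let $\Pi_l$ be the projector onto the first $l$ vectors of an orthonormal basis of $\mathcal H$. We have shown that $\sup_{\mathsf U\in\mathcal U}\|\mathsf U(I-\Pi_l)\|\to0$. The same holds for the adjoints, which are evolution operators of a system (2) with transposed forms and reversed time. Hence $\mathcal U$ is a norm-precompact set of compact operators.

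For such sets, Shulman and Turovskii [21] proved the Berger–Wang formula: the joint spectral radius equals

$$\limsup_{T\to\infty}\ \sup_{\mathsf U\in\mathcal U^T}\operatorname{spr}(\mathsf U)^{1/T},$$

where $\operatorname{spr}$ is the spectral radius. If $\delta>\delta^*$, some product of length $T$ therefore has spectral radius greater than $e^{-\delta T}$. Being compact, it has an eigenvalue $\mu$ of that modulus. Extending the corresponding uncertainty periodically concludes the proof. ∎

## 5. Example

The following scalar instance of (1) shows why the weights must be refined:

$$
\dot X=-X+\tfrac12u(1,t),\quad \partial_tu=\partial_x(\Gamma\partial_xu),\quad u(0,t)=X,\quad \Gamma\partial_xu(1,t)=0, \tag{21}
$$

where $\alpha\le\Gamma\le\beta$, with $\beta>1$ and $\alpha=1/\beta$.

Let $\mathcal X$ be a finite dimensional space of Lipschitz functions on $[0,1]$. An *$\mathcal X$-functional* is a functional

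$$\mathcal V(z)=F\Big(X,\ \int u\psi_1,\dots,\int u\psi_N,\ \int c_1u^2,\dots,\int c_pu^2\Big),$$

where $N$ and the $\psi_k\in H^1(0,1)$ are arbitrary, the $c_j$ belong to $\mathcal X$, and $F$ is $C^1$ near the image of the nonzero states. When $\mathcal X$ consists of the constants, these are the functions of finitely many moments and of the total energy.

**Theorem 3.** System (21) is uniformly exponentially stable for every $\beta>1$. However, for every $\mathcal X$ and all sufficiently large $\beta$, no $\mathcal X$-functional is positive for $z\neq0$, tends to $0$ as $z\to0$, and is nonincreasing along all solutions.

*Proof.* In this proof, $\|\cdot\|$ applied to a function is the $L^2(0,1)$ norm.

**Stability.** Let $\delta=\min(\frac14,\alpha^2)$. Given a solution, define $\mu(t)\ge0$ and $\sigma(x,t)$ by

$$\dot\mu=-\delta\mu+\big(\tfrac12\sigma(1,t)-\tfrac14\mu\big)_+,\qquad \mu(0)=|X(0)|,\qquad \sigma=(|u|-\mu)_+ .$$

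Then $\dot\mu\ge-\frac12\mu+\frac12\sigma(1,t)$ and $\frac d{dt}|X|\le-|X|+\frac12\mu+\frac12\sigma(1,t)$. So $|X|\le\mu$, and $\sigma(0,t)=0$.

We may therefore test the equation with $\sigma\operatorname{sgn}u$. Using $\dot\mu\ge-\delta\mu$ and $\sup_x\sigma\le\|\partial_x\sigma\|$, we get

$$\tfrac12\tfrac d{dt}\|\sigma\|^2\le-\alpha\|\partial_x\sigma\|^2+\delta\mu\|\partial_x\sigma\|,\qquad
\mu\dot\mu\le-\delta\mu^2+\tfrac14\|\partial_x\sigma\|^2 .$$

Young's inequality and $\delta\le\alpha^2$ give

$$\tfrac d{dt}\big(\tfrac12\|\sigma\|^2+\alpha\mu^2\big)\le-\tfrac\alpha4\|\sigma\|^2-\alpha\delta\mu^2 .$$

Since $|X|\le\mu$, $|u|\le\sigma+\mu$ and $\sigma(\cdot,0)\le|u(\cdot,0)|$, uniform exponential stability follows.

**Nonexistence.** Suppose $\mathcal V$ is such a functional. Its gradient is $\nabla\mathcal V(z)=(Y,P)$, where $P=\psi+cu$ with $\psi\in\operatorname{span}(\psi_k)$ and $c\in\mathcal X$. The triple $(Y,\psi,c)$ depends continuously on $z\in\mathcal H\setminus\{0\}$.

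*Step 1: the derivative inequality.* Take a time-independent $\Gamma$ and $J\in H^1(0,1)$ with $J(1)=0$. Put $u=X+\int_0^xJ/\Gamma$. Then $z=(X,u)$ belongs to the domain of the generator. If $z\ne0$, differentiating $\mathcal V$ at $t=0$ gives

$$Y\big(\tfrac12u(1)-X\big)-J(0)P(0)-\int J\,\partial_xP\le0 .$$

The pairs $(J,J(0))$ are dense in $L^2\times\mathbb R$. Hence, for every nonzero $u\in H^1$, with $X=u(0)$, and for every admissible $\Gamma(x)$, we have $P(0)=0$ and

$$Y\big(\tfrac12u(1)-X\big)-\int J(\psi'+c'u)-\int c\,\varpi\le0, \tag{22}$$

where $J=\Gamma u'$ and $\varpi=Ju'$.

*Step 2: oscillations.* Suppose that $u_k(0)=u(0)$, that $u_k'\rightharpoonup u'$ and $\Gamma_ku_k'\rightharpoonup J$ in $L^2$, and that $\Gamma_k(u_k')^2\rightharpoonup\varpi$ in $L^1$. Then $u_k\to u$ uniformly, so (22) also holds for this triple $(u,J,\varpi)$.

First take $\Gamma_k=\alpha$ and $u_k'=u'+\phi\sin kx$, with $\phi$ continuous. Then $\varpi=\alpha u'^2+\alpha\phi^2/2$. Since $\phi$ is arbitrary, $c\ge0$.

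Next, for any $J\in L^2$, set

$$g_1=\frac{\beta u'-J}{\beta-\alpha},\qquad g_2=\frac{J-\alpha u'}{\beta-\alpha}.$$

Take $(\Gamma_k,u_k')=(\alpha,2g_1)$ where $\sin kx>0$, and $(\beta,2g_2)$ elsewhere. Then (22) holds with this $J$ and with

$$\varpi=2\alpha g_1^2+2\beta g_2^2 .$$

For fixed $(u,J)$, this $\varpi$ tends to $0$ in $L^1$ as $\beta\to\infty$.

*Step 3: a spurious growing mode.* Let

$$f_0=\frac{\cosh(1-x)}{\cosh1},\qquad f=f_0+(4-f_0(1))\,x^l,\qquad J=-\int_x^1f .$$

Then $f(0)=1$, $f(1)=4$, $J'=f$ and $J(1)=0$. As $l\to\infty$, $J\to f_0'$ uniformly. Also $|J|\le5(1-x)$ and $\int_0^1(1-x)\,l\,x^{l-1}dx\to0$. Hence $Jf'\to f_0'^2$ in $L^1$.

Since $\mathcal X$ is finite dimensional and $f_0'\ne0$ on $[0,1)$, there is $\eta>0$ such that $\int cf_0'^2\ge2\eta\|c\|_\infty$ for all nonnegative $c\in\mathcal X$. Fix $l$ with $\|Jf'-f_0'^2\|_{L^1}\le\eta$. For all large $\beta$, the function $\varpi$ associated with $(f,J)$ satisfies $\|\varpi\|_{L^1}\le\eta$. Thus

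$$\int c\,\varpi\le\int c\,Jf'\qquad\text{for all nonnegative }c\in\mathcal X .$$

These choices depend only on $\mathcal X$.

Let $z_*=(1,f)$ and $s>0$. Apply (22) to $(sf,sJ,s^2\varpi)$. Using $c\ge0$, $P(0)=0$ and $J(1)=0$, we obtain

$$0\ge Y-\int J\,\partial_xP=Y+\int fP=\frac d{ds}\mathcal V(sz_*).$$

Therefore $\mathcal V(z_*)\le\lim_{s\to0}\mathcal V(sz_*)=0$, contradicting positivity. ∎

By Theorem 1, system (21) nevertheless has a certificate for each $\beta$. Theorem 3 shows that the order $m$ of any such certificate must tend to infinity with the contrast $\beta/\alpha$.

## 6. Conclusion and future works

Uniform exponential stability of a system coupled to a heat equation with bounded measurable conductivity and polytopic coupling is equivalent to the feasibility of one member of an LMI hierarchy. The hierarchy recovers the exact decay rate, periodic coefficients show that this rate cannot be improved, and the local energies it uses cannot be dispensed with.

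Three limitations remain.

- The proof of necessity uses compactness and gives no bound on $m$, $M$ or $k$. The programs grow quickly with these orders, and we report no numerical experiments.
- In dimension $d\ge2$, necessity refers to the class of all symmetric conductivity tensors within the bounds. If the conductivity is known to be isotropic, we only claim sufficiency.
- A merely measurable $C(t)$ in the Dirichlet coupling of (1) lies outside the energy framework used here.
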